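# A short proof of the nilpotent IP polynomial multiple recurrence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Zorin-Kranich's multiple recurrence theorem for IP-polynomials in several variables with values in a nilpotent group. It needs neither the projection theorem for FVIP groups nor the theory of primitive extensions. Their place is taken by one mixing estimate for functions on fiber powers whose asymptotic stabilizer is maximal.

## 1. Introduction

Furstenberg [Fur77] recast Szemerédi's theorem as a statement about multiple recurrence. In this form it was extended to IP-systems by Furstenberg and Katznelson [FK85], to polynomial times by Bergelson and Leibman [BL96], and to nilpotent groups by Leibman [Lei98]. Bergelson and McCutcheon [BM00] and McCutcheon [McC05] combined the first two extensions. Zorin-Kranich combined all three in the main recurrence theorem of his thesis ([ZK13, Chapter 3], also [ZK14, Theorem 5.32]), which is our subject.

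Let $\mathcal F$ be the family of nonempty finite subsets of $\mathbb N=\{1,2,\dots\}$. Write $\alpha<\beta$ if $\max\alpha<\min\beta$, and let $\mathcal F^m_<$ be the set of increasing $m$-tuples. An *IP-ring* consists of the nonempty finite unions of the terms of an increasing sequence in $\mathcal F$. An *IP-limit* over tuples $\vec\alpha$ from an IP-ring is a limit as $\min\alpha_1\to\infty$. FVIP groups $F$ and the sets $F^{\otimes m}$ of polynomial expressions are defined in §2.1.

**Theorem 1.1** (Zorin-Kranich). *Let $G$ be a nilpotent group and $F$ an FVIP group of $G$-valued maps. Let $G$ act on the right on an arbitrary probability space $(X,\mu)$, preserving the measure. If $S_1,\dots,S_t\in F^{\otimes m}$ and $\mu(A)>0$, then there is an IP-ring $\mathcal F'$ such that*
$$\operatorname*{IP-lim}_{\vec\alpha\in(\mathcal F')^m_<}\ \mu\Big(\bigcap_{i=1}^t A\,S_i(\vec\alpha)^{-1}\Big)>0 .$$

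The original proof, the only one we know of, first shows that the weak IP-limits of the elements of $F$ are commuting projections. This extends [BFM96, BHM06] and requires an analysis of Hirsch length and finite index subgroups. The projections are used to construct primitive extensions, much of whose theory is imported from [BM00]. There follow three mixing statements proved by a joint induction, a splitting of polynomial expressions into mixing and compact parts inside an auxiliary countable group, and a coloring theorem for pairs of such parts.

We keep the outer frame, in which a factor with multiple recurrence is enlarged, and simplify the enlargement in three ways.

1. We prove multiple mixing for functions on fiber powers that are *rigid* under a maximal subgroup $K\le F$. Polynomials that differ by an element of $K$ act identically on such functions in the limit, so the induction has no compact part. Mixing for almost periodic functions follows by one application of Cauchy–Schwarz.
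2. We do not establish a dichotomy between rigidity and mixing beforehand. The PET induction leaves just one case, which maximality of $K$ settles in a few lines (Lemma 4.7). This removes the projection theorem.
3. We color whole polynomial expressions and obtain positivity from a pointwise inequality. No splitting and no auxiliary countable group are needed.

Several ingredients are borrowed. The maximal factor, the choice of a maximal subgroup, and the construction of almost periodic functions from kernels come from [FK85, BM00]. Coloring the group of polynomial expressions is an idea of [ZK13], where a relative of Lemma 4.6 also appears. PET induction is due to Bergelson [Ber87]. Idempotent ultrafilters were applied to polynomial recurrence in [Sch07, BM10].

Beyond basic measure theory, we quote only the Milliken–Taylor theorem, the existence of idempotent ultrafilters, disintegration over a factor, and the ascending chain condition for subgroups of a finitely generated nilpotent group.

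## 2. Polynomial mappings

### 2.1. IP-polynomials and polynomial expressions

A *tail* is the family of all finite subsets of $\{n+1,n+2,\dots\}$, including $\emptyset$, for some $n\ge0$. "For large $\alpha$" means for all nonempty $\alpha$ in some tail. If a map $\gamma$ is defined on a tail containing $\alpha\ne\emptyset$, put
$$T_\alpha\gamma(\beta)=\gamma(\alpha\cup\beta)\qquad(\beta>\alpha\ \text{ or }\ \beta=\emptyset).$$
Put also $T_\emptyset\gamma=\gamma$.

A *filtration* is a sequence of groups $H_1\ge H_2\ge\cdots$ with $[H_i,H_j]\subset H_{i+j}$. Throughout, $H$ denotes a group with a fixed filtration such that $H_1=H$ and $H_{d+1}=\{1\}$ for some $d$, and we set $H_0=H$. The group $G$ also carries such a filtration.

**Definition 2.1.** A map $\gamma$ on a tail is *$H_{\bullet+j}$-polynomial* if it takes values in $H_j$ and, in case $j\le d$, every map $\gamma^{-1}T_\alpha\gamma$ is $H_{\bullet+j+1}$-polynomial. For $j=0$ we say *polynomial*.

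An *FVIP group* is a finitely generated group $F$ of polynomial maps $g\colon\mathcal F\cup\{\emptyset\}\to G$ with $g(\emptyset)=1$, under pointwise operations, that has two further properties:

- $F$ is invariant under conjugation by constants;
- for $g\in F$ and $\alpha\in\mathcal F$, the map $T_\alpha g\cdot g(\alpha)^{-1}$ is the restriction of an element of $F$.

In [ZK13] the derivatives are constrained at all $\beta$ disjoint from $\alpha$. We only use $\beta>\alpha$ (cf. [BR26]), so every FVIP group in the sense of [ZK13] is one in our sense.

The set $F^{\otimes m}$ of *polynomial expressions* consists of the maps
$$S(\alpha_1,\dots,\alpha_m)=W^{\alpha_1,\dots,\alpha_{m-1}}(\alpha_m)\cdots W^{\alpha_1}(\alpha_2)\,W(\alpha_1)\tag{2.2}$$
on $\mathcal F^m_<$, where each $W^{\alpha_1,\dots,\alpha_{k-1}}\in F$ depends arbitrarily on its superscripts. It is a group, by induction on $m$, because constants normalize $F$. We regard these maps as functions of an infinite increasing sequence $\vec\alpha$ and put $\Gamma=\bigcup_mF^{\otimes m}$.

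Write $\alpha_\beta=\bigcup_{i\in\beta}\alpha_i$. For $g\in F$ and $\beta=\{b_1<\dots<b_k\}$, the element $g(\alpha_\beta)$ is the telescoping product of the factors
$$g(\alpha_{b_1}\cup\dots\cup\alpha_{b_j})\,g(\alpha_{b_1}\cup\dots\cup\alpha_{b_{j-1}})^{-1},\qquad j=k,\dots,1.$$
As a function of $\alpha_{b_j}$, the $j$-th factor is the restriction of an element of $F$. Thus $\vec\alpha\mapsto g(\alpha_\beta)$ lies in $\Gamma$, even if $g$ depends on the variables preceding $\alpha_{b_1}$. Consequently $\Gamma$ is closed under the substitutions
$$S[\vec\beta](\vec\alpha)=S(\alpha_{\beta_1},\dots,\alpha_{\beta_m}),\qquad S\in F^{\otimes m},\ \vec\beta\in\mathcal F^m_<.$$

### 2.2. Germs

Two $H$-valued maps on tails have the same *germ* if they agree on some tail. Germs form a group. A germ has a well-defined value at $\emptyset$, and any two of its representatives give the same $T_\alpha\gamma$ for large $\alpha$. The next lemma replaces the theorem that polynomial maps form a group [Lei02, ZK13].

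**Lemma 2.3.** *There is a filtration $Q_\bullet$ by groups of germs, with $Q_{2d+1}=\{1\}$, such that $Q_1$ contains all polynomial germs and every $\gamma\in Q_j$ satisfies $T_\alpha\gamma\in\gamma Q_{j+1}$ for large $\alpha$.*

*Proof.* Consider the filtrations by groups of germs whose $(j+1)$-th term contains the $H_{\bullet+j}$-polynomial germs for every $j\ge0$. Let $Q_\bullet$ be their intersection. One such filtration has as its $j$-th term the germs with values in $H_{\lceil j/2\rceil}$. Hence $Q_{2d+1}$ is trivial.

Let $Q_j'$ consist of those $\gamma\in Q_j$ for which $T_\alpha\gamma\in\gamma Q_{j+1}$ for large $\alpha$. These sets form a decreasing sequence of groups, since $T_\alpha$ is multiplicative and $Q_{j+1}$ is normal in $Q_1$. They form a filtration, since
$$[\gamma a,\delta b]\equiv[\gamma,\delta]\pmod{Q_{i+j+1}}\qquad(\gamma\in Q_i,\ a\in Q_{i+1},\ \delta\in Q_j,\ b\in Q_{j+1}).$$
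By Definition 2.1, $Q'_{j+1}$ contains the $H_{\bullet+j}$-polynomial germs. Minimality gives $Q'_\bullet=Q_\bullet$. ∎

### 2.3. PET induction

The *level* $l(\gamma)$ of $\gamma\in Q_1\setminus\{1\}$ is the largest $j$ with $\gamma\in Q_j$. A finite set is *derived from* $\Phi\subset Q_1$ if each of its elements lies in $\gamma Q_{l(\gamma)+1}$ for some $\gamma\in\Phi\setminus\{1\}$. For $\delta\in Q_1$, this coset contains $\delta\gamma\delta^{-1}$, and it contains $T_\alpha(\delta\gamma\delta^{-1})$ for large $\alpha$.

**Lemma 2.4.** *Let $P\le Q_1$. Consider a property of finite subsets of $P$ that holds for $\emptyset$ and is invariant under left translation. Suppose that a set $\Phi\ni1$ has the property whenever all subsets of $P$ derived from $\Phi$ have it. Then all finite subsets of $P$ have it.*

*Proof.* Let $w_j(\Phi)$ count the cosets $\gamma Q_{j+1}$ with $\gamma\in\Phi$ of level $j$. It suffices to treat sets containing $1$. We induct on $w=(w_1,\dots,w_{2d})$ in the lexicographic order.

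Let $\Phi'\neq\emptyset$ be derived from $\Phi$, so that $w(\Phi')\le w(\Phi)$. Choose $h\in\Phi'$ of maximal level $j$. Passing to $h^{-1}\Phi'$ preserves $w_i$ for $i<j$ and lowers $w_j$ by one. By induction $h^{-1}\Phi'$ has the property, hence so does $\Phi'$. Therefore $\Phi$ has it. ∎

## 3. Topological multiple recurrence

The following is a form of the theorem of Bergelson and Leibman [BL03]; see also [JR17]. We prove it by color focusing with open sets, in the manner of [BPT89].

**Theorem 3.1.** *Let $H$ act minimally on the right on a compact Hausdorff space $\Omega$ by homeomorphisms. Let $\Phi\subset Q_1$ be finite and $V\subset\Omega$ nonempty and open. Then every tail contains a nonempty $\beta$ such that*
$$\bigcap_{\gamma\in\Phi}V\gamma(\emptyset)\gamma(\beta)^{-1}\ne\emptyset .$$

*Proof.* We apply Lemma 2.4 to the property that this holds for all $V$. The assertion for $\delta\Phi$ and $V$ follows from that for $\Phi$ and $V\delta(\emptyset)$. So let $1\in\Phi$, and assume the assertion for all derived sets.

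By minimality $\Omega=\bigcup_{h\in J}Vh^{-1}$ for some finite $J\subset H$. Put
$$\Phi^*=\{h\gamma h^{-1}:h\in J,\ \gamma\in\Phi\setminus\{1\}\}.$$
Inside any sufficiently remote tail we construct $\beta_1<\beta_2<\cdots$, together with nonempty open sets $V_j\subset Vh_j^{-1}$, $h_j\in J$, such that
$$V_j\,\gamma(\beta_{i+1}\cup\dots\cup\beta_j)\subset V_i\,\gamma(\emptyset)\qquad(0\le i\le j,\ \gamma\in\Phi^*).$$
Start with any $V_0=Vh_0^{-1}$. Given $V_0,\dots,V_j$, consider the germs $T_\alpha\gamma$ with $\gamma\in\Phi^*$ and $\alpha=\beta_{i+1}\cup\dots\cup\beta_j$, $0\le i\le j$. They form a derived set. Hence there are $\beta_{j+1}$, beyond the sets already chosen, and a nonempty open $V_{j+1}$ such that
$$V_{j+1}\gamma(\alpha\cup\beta_{j+1})\subset V_j\gamma(\alpha)\subset V_i\gamma(\emptyset)$$
for all these $\gamma$ and $\alpha$. Shrink $V_{j+1}$ so that it lies in some $Vh_{j+1}^{-1}$.

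Now choose $i<j$ with $h_i=h_j=h$, and put $\beta=\beta_{i+1}\cup\dots\cup\beta_j$. For $\omega\in V_j$ and $\gamma\in\Phi\setminus\{1\}$ we get
$$\omega h\gamma(\beta)\in V_ih\gamma(\emptyset)\subset V\gamma(\emptyset).$$
Also $\omega h\in V$. Thus $\omega h$ lies in the required intersection. ∎

**Corollary 3.2.** *Let $S_1,\dots,S_t\in F^{\otimes m}$ and $\ell\in\mathbb N$. There is a finite set $\mathcal T$ of tuples of the form $(US_1[\vec\beta],\dots,US_t[\vec\beta])$, with $U\in\Gamma$ and $\vec\beta\in\mathcal F^m_<$, such that every $\ell$-coloring of $\Gamma$ makes some tuple in $\mathcal T$ monochrome.*

*Proof.* By compactness of the space of colorings, it suffices to find one monochrome tuple for a given coloring $\chi$. Let $\Gamma$ act on colorings by $(\omega U)(S)=\omega(US)$. Take a minimal subsystem $\Omega$ of the orbit closure of $\chi$, and a nonempty open $V_0\subset\Omega$ on which $\omega(1)$ is constant.

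Filter $\Gamma$ by its subgroups of $G_j$-valued maps, and write $S_i=W_{i,m}\cdots W_{i,1}$ as in (2.2). For fixed $\beta_1<\dots<\beta_{k-1}$, the map
$$\beta\mapsto W_{i,k}[\beta_1,\dots,\beta_{k-1},\beta]$$
takes values in $\Gamma$ and equals $1$ at $\emptyset$. It is polynomial, because at each $\vec\alpha$ it has the form $\beta\mapsto g(\alpha_\beta)$ with $g\in F$. By Theorem 3.1 we can therefore choose $\beta_1<\dots<\beta_m$ successively so that the open sets
$$V_k=\bigcap_iV_{k-1}\,W_{i,k}[\beta_1,\dots,\beta_k]^{-1}$$
are nonempty. Any $\omega\in V_m$ gives all the $S_i[\vec\beta]$ the same color. So does some translate $\chi U$, since $\omega$ lies in the orbit closure of $\chi$. ∎

## 4. Measurable multiple recurrence

### 4.1. IP-limits and ultrafilters

Since $F$ is countable, we may replace $G$ by the countable group generated by the values of the elements of $F$, with the induced filtration. Using the map $x\mapsto(1_A(xg))_{g\in G}$, we may then assume that $X$ is a standard probability space. All functions are real-valued. We write $gf(x)=f(xg)$ and $gA=Ag^{-1}$, so that $1_{gA}=g1_A$.

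The Milliken–Taylor theorem [Mil75, Tay76] says that, for any finite coloring of $\mathcal F^m_<$, every IP-ring contains an IP-ring whose increasing $m$-tuples all have the same color. By diagonalization, the IP-limit in Theorem 1.1 exists along some IP-ring $\mathcal F'$. We must show that it is positive.

There is an ultrafilter $p$ on $\mathcal F$ that contains all the sets $\{\alpha\in\mathcal F':\alpha>\alpha_0\}$ and is *idempotent* (see [HS12] or [Sch07, §1]). This means that limits along $p$ satisfy
$$\lim_\alpha\lim_\beta a(\alpha\cup\beta)=\lim_\alpha a(\alpha)$$
for every map $a$ into a compact Hausdorff space.

From now on all limits are along $p$, and "for most $\alpha$" means for a set of $\alpha$ belonging to $p$. In several variables both notions are iterated, so that $\lim_{\vec\alpha}=\lim_{\alpha_1}\cdots\lim_{\alpha_m}$. The IP-limit in Theorem 1.1 equals this iterated limit. Dropping unused variables and merging adjacent ones gives
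$$\lim_{\vec\alpha}a(\alpha_{\beta_1},\dots,\alpha_{\beta_m})=\lim_{\vec\alpha}a(\alpha_1,\dots,\alpha_m)\qquad(\vec\beta\in\mathcal F^m_<).\tag{4.1}$$
We usually omit the argument $\vec\alpha$ of elements of $\Gamma$.

**Lemma 4.2** (van der Corput; cf. [FK85, Sch07]). *If a bounded Hilbert space valued map $u$ satisfies $\lim_\alpha\lim_\beta\langle u(\beta),u(\alpha\cup\beta)\rangle=0$, then $u(\alpha)\to0$ weakly.*

*Proof.* The weak limit $w$ of $u$ is also the weak limit of $\frac1n\sum_{i=1}^nu(\alpha_i\cup\dots\cup\alpha_n)$. By (4.1), the cross terms in the squared norm of this average tend to zero. Hence $\|w\|^2\le\sup\|u\|^2/n$ for every $n$. ∎

### 4.2. Rigid functions

Fix a proper factor $(Y,\nu)$ of $X$, with disintegration $\mu=\int\mu_y\,d\nu(y)$ [Fur81, Chapter 5]. Let $X^n$ denote the $n$-th fiber power over $Y$, with the measure $\int\mu_y^{\otimes n}d\nu(y)$ and the diagonal action, and let $X^0=Y$. On each of these spaces, $\mathbb E$ denotes conditional expectation onto $Y$. For a bounded function $f$ on $X^n$, the function $f\otimes f$ on $X^{2n}$ satisfies
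$$\mathbb E(f\otimes f)=(\mathbb Ef)^2,\qquad \int f\otimes f=\|\mathbb Ef\|_2^2.\tag{4.3}$$

We now identify the elements of $F$ with their germs. Let $P=FG$ be the group of germs generated by $F$ and the constants. Then $P\le Q_1$, where $Q_\bullet$ is given by Lemma 2.3 with $H=G$. Moreover, $F=\{\gamma\in P:\gamma(\emptyset)=1\}$, and $T_\alpha\gamma\in P$ for $\gamma\in P$ and large $\alpha$.

The *stabilizer* of $r\in L^2(X^n)$ is the subgroup
$$\{g\in F:\lim_\alpha\|g(\alpha)r-r\|_2=0\}.$$
**Let $K$ be maximal among the stabilizers of functions in $L^2(X^n)\setminus L^2(Y)$, $n\ge1$.** Such a group exists because $Y\neq X$ and $F$ is finitely generated and nilpotent. Put
$$N=\{c\in G:cKc^{-1}=K\},\qquad L=KN\le P.$$
Replacing $r$ by $cr$ conjugates its stabilizer. By maximality, the inclusion $K\subset cKc^{-1}$ therefore already implies $c\in N$.

Call a function *rigid* if its stabilizer contains $K$. The rigid functions form a closed $N$-invariant subspace of $L^2(X^n)$. Rigidity is preserved by truncation, by products of bounded functions, by pullback under coordinate projections, and by integrating out coordinates. For rigid $r$ and $\lambda\in L$ we have
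$$\lambda(\emptyset)\in N,\qquad\lim_\alpha\|\lambda(\alpha)r-\lambda(\emptyset)r\|_2=0.\tag{4.4}$$

**Remark 4.5.** We cannot assume that $N=G$. Let the discrete Heisenberg group $G=\langle a,b\rangle$ act on the Bernoulli space $\{0,1\}^{G/\langle a\rangle}$, and let $Y$ be trivial. With $n=\sum_{i\in\alpha}2^i$, let $F$ consist of the maps $a^{in}b^{jn}[a,b]^{kn+k'n^2}$. The map $a^n$ stabilizes a coordinate function, so $K\neq\{1\}$. A nontrivial subgroup of $F$ normalized by $G$ contains a nontrivial central map, and such a map stabilizes only constants. Hence $N\ne G$. As in Leibman's work [Lei98], we will treat conjugate subgroups together.

**Lemma 4.6.** *Let $\gamma,\delta\in P$. If $T_\alpha\gamma\in\delta L$ for most $\alpha$, then $\gamma\in\delta L$.*

*Proof.* This is clear for $\gamma=1$, and we use descending induction on the level of $\gamma$. By idempotence we can fix a large $\alpha$ such that $T_\alpha\gamma\in\delta L$ and, for most $\beta$, $T_{\alpha\cup\beta}\gamma\in\delta L$. The germ $\gamma'=\gamma^{-1}T_\alpha\gamma$ is trivial or has higher level than $\gamma$. For most $\beta$,
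$$T_\beta\gamma'=(T_\beta\gamma)^{-1}T_{\alpha\cup\beta}\gamma\in L.$$
Thus $\gamma'\in L$, and $\gamma=(T_\alpha\gamma)\gamma'^{-1}\in\delta L$. ∎

**Lemma 4.7.** *Let $g\in F\setminus K$ satisfy $T_\alpha g\in gL$ for most $\alpha$. If $v$ is rigid and $\mathbb Ev=0$, then $g(\alpha)v\to0$ weakly.*

*Proof.* Let $\Pi$ be the weak operator limit of $g(\alpha)$, and put $w=\Pi v$. For most $\alpha$, we can apply (4.4) to $\lambda=g^{-1}T_\alpha g$. This gives $g(\alpha)\in N$ and
$$\lim_\beta\|g(\alpha\cup\beta)v-g(\beta)g(\alpha)v\|_2=0.$$
By the first fact, $w$ is a weak limit of rigid functions, so it is rigid. By the second, in the weak topology,
$$w=\lim_\alpha\lim_\beta g(\alpha\cup\beta)v=\lim_\alpha\Pi g(\alpha)v=\Pi w.$$
Thus $g(\alpha)w\to w$ weakly, and hence in norm. The stabilizer of $w$ contains both $K$ and $g$, so $w\in L^2(Y)$ by maximality. Since $\mathbb Ew=0$, we get $w=0$. ∎

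### 4.3. Multiple mixing

The next estimate is the main step of the proof.

**Theorem 4.8.** *Let $\gamma_0,\dots,\gamma_t\in P$, and let $r_0,\dots,r_t$ be rigid functions on $X^n$ bounded by $1$. Put $I=\{i:\gamma_i\in\gamma_0L\}$. Then*
$$\lim_\alpha\Big\|\mathbb E\prod_{i=0}^t\gamma_i(\alpha)r_i\Big\|_2\le\Big\|\mathbb E\prod_{i\in I}\gamma_i(\emptyset)r_i\Big\|_2 .$$

*Proof.* We apply Lemma 2.4 to the following property of $\Phi\subset P$: the estimate holds for all $n$, $t$ and $r_i$ whenever all $\gamma_i$ lie in $\Phi$. A common left translation of the $\gamma_i$ changes neither side. So let $1\in\Phi$, and assume the property for all derived sets.

*Step 1: reduction to an integral.* By adding a trivial factor we may assume that $1$ occurs among the $\gamma_i$. Suppose that $\gamma_j=\gamma_i\lambda$ with $i\ne j$ and $\lambda\in L$. By (4.4), these two factors can be merged into $\gamma_i(\alpha)\big(r_i\cdot\lambda(\emptyset)r_j\big)$ without changing either side. We may therefore assume that the cosets $\gamma_iL$ are distinct and that one of the $\gamma_i$ is $1$.

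Expand the product using $r_i=\mathbb Er_i+(r_i-\mathbb Er_i)$. The term $\prod_i\gamma_i(\alpha)\mathbb Er_i$ has norm at most $\|\mathbb Er_0\|_2$, which is the required bound. The term in which only the factor with $\gamma_i=1$ is centered has conditional expectation zero.

It remains to show that the left-hand side vanishes if $\mathbb Er_s=0$ for some $s$ with $\gamma_s\notin L$. By (4.3), after replacing each $r_i$ by $r_i\otimes r_i$, it suffices to prove under this assumption that
$$\lim_\alpha\int\prod_i\gamma_i(\alpha)r_i=0.\tag{4.9}$$

*Step 2: conjugation.* Write $\gamma_s=cg$ with $c\in G$ and $g\in F$. We may assume that $g\notin K$. Indeed, if $g\in K$, then $c\notin N$, so $c^{-1}kc\notin K$ for some $k\in K$. Replace every $\gamma_i$ by $k\gamma_ik^{-1}$. The cosets remain distinct. The limit in (4.9) is unchanged, by rigidity and invariance of the measure. The new $g$ is $(c^{-1}kc)gk^{-1}\notin K$.

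*Step 3: van der Corput.* It suffices to show that $u(\alpha)=\prod_{\gamma_i\ne1}\gamma_i(\alpha)r_i$ tends weakly to zero. We have
$$\langle u(\beta),u(\alpha\cup\beta)\rangle=\int\prod_{\gamma_i\neq1}\gamma_i(\beta)r_i\cdot(T_\alpha\gamma_i)(\beta)r_i .$$
For large $\alpha$ the germs in this product form a set derived from $\Phi$, whether or not we conjugated in Step 2. Apply the induction hypothesis with $\gamma_s$ as the distinguished germ. By Lemma 4.6, for most $\alpha$ the only other member of the family that can lie in $\gamma_sL$ is $T_\alpha\gamma_s$.

If $T_\alpha\gamma_s\notin\gamma_sL$ for most $\alpha$, then for most $\alpha$ the limit in $\beta$ is bounded in modulus by $\|\mathbb Er_s\|_2=0$.

Otherwise $T_\alpha g\in gL$ for most $\alpha$. With $v=r_s\otimes r_s$, the induction hypothesis and (4.3) give, for most $\alpha$,
$$\lim_\beta|\langle u(\beta),u(\alpha\cup\beta)\rangle|^2\le\|\mathbb E(r_s\cdot g(\alpha)r_s)\|_2^2=\langle v,g(\alpha)v\rangle .$$
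The right-hand side tends to zero by Lemma 4.7. In both cases Lemma 4.2 yields (4.9). ∎

### 4.4. Multiparameter multiple mixing

Fix a set $\mathcal C\subset G$ of representatives for $G/N$. Define an equivalence relation on $\Gamma\times\mathcal C$ by
$$(S,c)\sim(S',c')\iff c=c'\ \text{ and }\ \lim_{\vec\alpha}\|Scr-S'cr\|_2=0\ \text{ for every rigid }r.$$

**Corollary 4.10.** *Let $(S_i,c_i)\in\Gamma\times\mathcal C$, $0\le i\le t$, satisfy $(S_i,c_i)\not\sim(S_0,c_0)$ for $i\ne0$. Let $r_i$ be bounded rigid functions on $X^n$ with $\mathbb Er_0=0$. Then $\lim_{\vec\alpha}\|\mathbb E\prod_iS_ic_ir_i\|_2=0$.*

*Proof.* Assume $|r_i|\le1$, and induct on the number of variables. If there are none, then $c_i\notin c_0L$ for $i\ne0$, and Theorem 4.8 applies to the constants $c_i$.

Otherwise write $S_i(\vec\alpha,\alpha)=W_i^{\vec\alpha}(\alpha)S_i'(\vec\alpha)$, and put $\gamma_i=W_i^{\vec\alpha}S_i'(\vec\alpha)c_i\in P$. The set $I=\{i:\gamma_i\in\gamma_0L\}$ is the same for most $\vec\alpha$. By Theorem 4.8, the limit in question is at most
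$$\lim_{\vec\alpha}\Big\|\mathbb E\prod_{i\in I}S_i'c_ir_i\Big\|_2.$$
For $i\in I$ and rigid $r$, (4.4) gives
$$\lim_\alpha\|\gamma_i(\alpha)r-\gamma_0(\alpha)r\|_2=\|\gamma_i(\emptyset)r-\gamma_0(\emptyset)r\|_2 .$$
Thus $(S_i',c_i)\sim(S_0',c_0)$ would imply $(S_i,c_i)\sim(S_0,c_0)$, and so $i=0$. The induction hypothesis therefore applies to the family indexed by $I$. ∎

### 4.5. Almost periodic functions

For a bounded rigid function $r$ on $X^{1+n}$, $n\ge0$, and $\phi\in L^\infty(X^n)$, put
$$r*\phi(x)=\int r(x,z)\phi(z)\,d\mu_y^{\otimes n}(z),$$
where $y$ is the image of $x$ in $Y$. Then $g(r*\phi)=gr*g\phi$ for $g\in G$.

Let $\mathrm{AP}$ be the linear span of these functions. It contains $L^\infty(Y)$ and is $N$-invariant. It is an algebra, since $(r*\phi)(r'*\phi')$ arises from the rigid kernel $r(x,z)r'(x,z')$ and the function $\phi\otimes\phi'$. Hence $\mathrm{AP}$ is dense in $L^2(\mathcal Z)$, where $\mathcal Z$ is the $\sigma$-algebra it generates. The $\sigma$-algebra $\bigvee_{c\in\mathcal C}c\mathcal Z$ is $G$-invariant, so it defines a factor $Y'$ that extends $Y$.

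This extension is proper. By the choice of $K$ and truncation, some $X^{1+n}$ carries a bounded rigid function $r\notin L^2(Y)$. Take $n$ minimal. The average $r^\circ$ of $r$ over the first coordinate is then $Y$-measurable, so $r\ne r^\circ$. Hence, for some $\phi$,
$$r*\phi-\mathbb E(r*\phi)=(r-r^\circ)*\phi\ne0.$$

**Lemma 4.11** (Independence). *Let $(S_i,c_i)$ be finitely many pairwise inequivalent pairs, and let $f_i\in\mathrm{AP}$. Let $R\in\Gamma$ satisfy $(R,c_i)\not\sim(S_i,c_i)$ for all $i$, and let $h\in L^\infty(Y')$. Then*
$$\lim_{\vec\alpha}\Big\|\mathbb E\Big(Rh\prod_iS_ic_if_i\Big)-\mathbb E(Rh)\prod_i\mathbb E(S_ic_if_i)\Big\|_1=0 .$$

*Proof.* We first prove the statement with $R$ and $h$ omitted. By linearity let $f_i=r_i*\phi_i$ with $|\phi_i|\le1$. Expanding $r_i=r_i^\circ+(r_i-r_i^\circ)$, we are reduced to showing that $\mathbb E\prod_iS_ic_if_i\to0$ when $r_s^\circ=0$ for some $s$. The functions
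$$\tilde r_i(x,x')=\int r_i(x,z)r_i(x',z)\,d\mu_y^{\otimes n_i}(z)$$
on $X^2$ are bounded and rigid, and $\mathbb E\tilde r_s=0$. Use a separate variable $z_i$ for each $f_i$, and apply Cauchy–Schwarz in these variables. This gives
$$\Big|\mathbb E\prod_iS_ic_if_i\Big|^2\le\mathbb E\prod_iS_ic_i\tilde r_i .$$
The right-hand side tends to zero by Corollary 4.10.

In the general case, linearity and approximation in $L^1$ allow us to take $h=\prod_{c\in C}ch_c$, with $C\subset\mathcal C$ finite and $h_c\in\mathrm{AP}$. Apply the case already proved to the pairs $(R,c)$, $c\in C$, once alone and once together with the pairs $(S_i,c_i)$. ∎

**Lemma 4.12** (Compactness). *Let $f\in\mathrm{AP}$ and $\eta>0$. There are a finite set $\mathcal U\subset L^\infty(X)$, a finite set $\mathcal R$ of rigid functions, and $B\subset Y$ with $\nu(B)>1-\eta$, such that for every $g\in G$*
$$\min_{u\in\mathcal U}\mathbb E|gf-u|\le\eta+\sum_{r\in\mathcal R}\mathbb E|gr-r|\qquad\text{a.e. on }B.$$

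*Proof.* The assertion passes to sums, so let $f=r*\phi$ with $|\phi|\le1$. Choose a finite sum $s=\sum_ju_j\otimes v_j$, with $u_j$ and $v_j$ bounded, such that $\|r-s\|_1<\eta^2/2$. The set $B=\{\mathbb E|r-s|\le\eta/2\}$ has measure greater than $1-\eta$. On it,
$$\mathbb E|gf-s*g\phi|\le\mathbb E|gr-s|\le\mathbb E|gr-r|+\eta/2 .$$
On each fiber, $s*g\phi$ has the form $\sum_ja_ju_j$ with scalars $|a_j|\le\|v_j\|_\infty$. Let $\mathcal U$ be a finite $\eta/2$-net, in the supremum norm, for the set of these combinations. ∎

### 4.6. Lifting multiple recurrence

A factor has the *SZ property* if $\lim_{\vec\alpha}\mu(\bigcap_iS_iA)>0$ for each of its sets $A$ of positive measure and all $S_1,\dots,S_t\in\Gamma$.

**Proposition 4.13.** *If $Y$ has the SZ property, then so does $Y'$.*

*Proof.* Let $A$ be $Y'$-measurable with $\mu(A)>0$, and let $S_1,\dots,S_t\in F^{\otimes m}$. The function $\psi=1/t-1_{X\setminus A}$ satisfies $|\psi|\le1$ and
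$$\sum_{i=1}^tR_i\psi\le1_{\bigcap_iR_iA}\qquad\text{for all }R_1,\dots,R_t\in\Gamma.\tag{4.14}$$

*Step 1: a weight concentrated on $A$.* We have $\int_A\psi>0$. The set $A$ can be approximated by finite disjoint unions of sets $\bigcap_{c\in C}cA_c$, where $C\subset\mathcal C$ is finite and nonempty and $A_c\in\mathcal Z$. Hence $\psi$ has positive integral over one such set. Replace the functions $1_{A_c}$, one at a time, by $L^1$-close squares of elements of $\mathrm{AP}$, and rescale. We obtain
$$f=\prod_{c\in C}cf_c,\qquad f_c\in\mathrm{AP},\quad 0\le f_c\le1,\quad\int\psi f>0 .$$
Choose $\kappa\in(0,1)$ so that $B^\circ=\{\mathbb E(\psi f)>\kappa\}$ has positive measure. On $B^\circ$ we also have $\mathbb E(cf_c)>\kappa$, since $cf_c\ge\psi f$. Put $q=|C|$ and $\rho=\kappa^{tq}$, and fix
$$0<\eta<\min\big(\rho/(10q),\ \nu(B^\circ)/q\big).$$

Lemma 4.12, applied to $f_c$ and $\eta$, provides $\mathcal U_c$, $\mathcal R_c$ and $B_c$. The set $B=B^\circ\cap\bigcap_{c\in C}cB_c$ has positive measure. Take $\mathcal T$ from Corollary 3.2 with $\ell=\prod_c|\mathcal U_c|$, and let $\Psi\subset\Gamma$ be the finite set of entries of its tuples. By the SZ property of $Y$, the sets
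$$B^*(\vec\alpha)=\bigcap_{R\in\Psi}R(\vec\alpha)B$$
satisfy $\lim_{\vec\alpha}\nu(B^*)>0$. We say that an inequality holds *essentially on $B^*$* if it fails only on a subset whose measure tends to zero.

*Step 2: two families of inequalities.* For $(R,c)\in\Psi\times C$ choose $\bar R_c\in\Psi$ with $(\bar R_c,c)\sim(R,c)$, depending only on the class of $(R,c)$. Use Lemma 4.12 with $g=(\bar R_cc)^{-1}Rc$, and translate by $\bar R_cc$. On $B^*$ this gives
$$\min_{u\in\mathcal U_c}\mathbb E|Rcf_c-\bar R_ccu|\le\eta+\sum_{r\in\mathcal R_c}\mathbb E|Rcr-\bar R_ccr| .$$
The last sum tends to zero in $L^1$, by the definition of $\sim$. Hence, essentially on $B^*$,
$$\min_{u\in\mathcal U_c}\mathbb E|Rcf_c-\bar R_ccu|\le2\eta .\tag{4.15}$$

Next let $(R_1,\dots,R_t)\in\mathcal T$. Choose one pair from each equivalence class among the pairs $(R_j,c)$, $1\le j\le t$, $c\in C$. Let $D$ be the product of the functions $R_jcf_c$ over the chosen pairs, so that $0\le D\le1$. Let $D_i$ be the same product without the $q$ factors that represent the classes of $(R_i,c)$, $c\in C$.

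Apply Lemma 4.11 to the factors of $D_i$, with $R=R_i$ and $h=\psi f$. There are at most $tq$ conditional expectations in the resulting product, and each exceeds $\kappa$ on $B^*$. Hence, essentially on $B^*$,
$$\mathbb E\big(R_i(\psi f)\,D_i\big)\ge\rho-\eta .\tag{4.16}$$

*Step 3: coloring.* Fix $\vec\alpha$ and a point $y\in B^*$ at which all of the finitely many inequalities (4.15) and (4.16) hold. Color each $R\in\Psi$ by a tuple $(u_c)_{c\in C}$ that attains the minima in (4.15) at $y$. Some $(R_1,\dots,R_t)\in\mathcal T$ is monochrome. For this tuple,
$$\mathbb E|R_icf_c-R_jcf_c|(y)\le4\eta\qquad\text{whenever }(R_i,c)\sim(R_j,c).$$
Replacing $q$ factors of $D$, one at a time, by the functions $R_icf_c$ turns $D$ into $R_if\cdot D_i$. Therefore, for each $i$,
$$\mathbb E(D\cdot R_i\psi)(y)\ge\mathbb E\big(R_i(\psi f)\,D_i\big)(y)-4q\eta\ge\rho/2 .$$
Multiplying (4.14) by $D$ and integrating over the fiber, we obtain $\mu_y(\bigcap_iR_iA)\ge\rho/2$.

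We have shown that
$$\sum_{(R_1,\dots,R_t)\in\mathcal T}\mu_y\Big(\bigcap_iR_iA\Big)\ge\rho/2$$
essentially on $B^*$. Integrate in $y$ and pass to the limit. Each tuple has the form $R_i=US_i[\vec\beta]$. By invariance of $\mu$ and (4.1), each contributes $\lim_{\vec\alpha}\mu(\bigcap_iS_iA)$. Thus
$$\lim_{\vec\alpha}\mu\Big(\bigcap_iS_iA\Big)\ge\frac{\rho}{2|\mathcal T|}\lim_{\vec\alpha}\nu(B^*)>0 .\qquad∎$$

*Proof of Theorem 1.1.* The trivial factor has the SZ property. So does the join of any chain of factors $Y_\iota$ that have it. Indeed, let $A$ be a set of positive measure in the join. For some $\iota$, the set $B=\{\mathbb E(1_A\mid Y_\iota)>1-\frac1{2t}\}$ has positive measure. A union bound in the fibers over $Y_\iota$ gives
$$\mu\Big(\bigcap_{i=1}^tS_iA\Big)\ge\frac12\,\mu\Big(\bigcap_{i=1}^tS_iB\Big).$$

By Zorn's lemma there is a maximal factor $Y$ with the SZ property. If $Y$ were a proper factor of $X$, then the strictly larger factor $Y'$ would have the property by Proposition 4.13. Hence $Y=X$, and the IP-limit along the ring $\mathcal F'$ chosen in §4.1 is positive. ∎

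## References

- [Ber87] V. Bergelson, *Weakly mixing PET*, Ergodic Theory Dynam. Systems 7 (1987).
- [BFM96] V. Bergelson, H. Furstenberg, R. McCutcheon, *IP-sets and polynomial recurrence*, Ergodic Theory Dynam. Systems 16 (1996).
- [BHM06] V. Bergelson, I. J. Håland Knutson, R. McCutcheon, *IP-systems, generalized polynomials and recurrence*, Ergodic Theory Dynam. Systems 26 (2006).
- [BL96] V. Bergelson, A. Leibman, *Polynomial extensions of van der Waerden's and Szemerédi's theorems*, J. Amer. Math. Soc. 9 (1996).
- [BL03] V. Bergelson, A. Leibman, *Topological multiple recurrence for polynomial configurations in nilpotent groups*, Adv. Math. 175 (2003).
- [BM00] V. Bergelson, R. McCutcheon, *An ergodic IP polynomial Szemerédi theorem*, Mem. Amer. Math. Soc. 146 (2000), no. 695.
- [BM10] V. Bergelson, R. McCutcheon, *Idempotent ultrafilters, multiple weak mixing and Szemerédi's theorem for generalized polynomials*, J. Anal. Math. 111 (2010).
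- [BPT89] A. Błaszczyk, S. Plewik, S. Turek, *Topological multidimensional van der Waerden theorem*, Comment. Math. Univ. Carolin. 30 (1989).
- [BR26] V. Bergelson, S. Rodríguez-Martín, *Product sets in sets of returns and positivity of symmetric ergodic averages*, arXiv:2608.02873.
- [FK85] H. Furstenberg, Y. Katznelson, *An ergodic Szemerédi theorem for IP-systems and combinatorial theory*, J. Analyse Math. 45 (1985).
- [Fur77] H. Furstenberg, *Ergodic behavior of diagonal measures and a theorem of Szemerédi on arithmetic progressions*, J. Analyse Math. 31 (1977).
- [Fur81] H. Furstenberg, *Recurrence in Ergodic Theory and Combinatorial Number Theory*, Princeton University Press, 1981.
- [HS12] N. Hindman, D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., de Gruyter, 2012.
- [JR17] J. H. Johnson Jr., F. K. Richter, *Revisiting the nilpotent polynomial Hales–Jewett theorem*, Adv. Math. 321 (2017); arXiv:1607.05320.
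- [Lei98] A. Leibman, *Multiple recurrence theorem for measure preserving actions of a nilpotent group*, Geom. Funct. Anal. 8 (1998).
- [Lei02] A. Leibman, *Polynomial mappings of groups*, Israel J. Math. 129 (2002).
- [McC05] R. McCutcheon, *FVIP systems and multiple recurrence*, Israel J. Math. 146 (2005).
- [Mil75] K. Milliken, *Ramsey's theorem with sums or unions*, J. Combin. Theory Ser. A 18 (1975).
- [Sch07] C. Schnell, *Idempotent ultrafilters and polynomial recurrence*, arXiv:0711.0484.
- [Tay76] A. D. Taylor, *A canonical partition relation for finite subsets of ω*, J. Combin. Theory Ser. A 21 (1976).
- [ZK13] P. Zorin-Kranich, *Ergodic theorems for polynomials in nilpotent groups*, PhD thesis, Universiteit van Amsterdam, 2013; arXiv:1309.0345.
- [ZK14] P. Zorin-Kranich, *A nilpotent IP polynomial multiple recurrence theorem*, J. Anal. Math. 123 (2014); arXiv:1206.0287.
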